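\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\P{\mathsf P}
\def\E{\mathsf E}
\def\cF{\mathcal F}
\def\cJ{\mathcal J}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hspace{.1in}{\bf QED}\medskip}

\begin{document}
\title{Self-Interacting Diffusions:\\ Symmetric Interactions Beyond the Weak Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact Riemannian manifold, consider the diffusion
$$dX_t=dW_t(X_t)-(1+t)^{-\gamma}\Big(\int_0^t\nabla V_{X_s}(X_t)\,ds\Big)dt,$$
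where $V_x(y)=V(x,y)$ is symmetric. In the weak regime $\gamma=1$, Bena\"{\i}m and Raimond showed that the normalized occupation measure $\mu_t$ generically converges to a smooth minimizer of a free energy. We prove that this picture breaks down for every $0\le\gamma<1$. For generic $V$, $\mu_t$ can converge only if $X_t$ does. For finite sums of eigenfunctions, one negative coefficient makes the drift blow up almost surely, a converse to the ergodic theorem of Bena\"{\i}m and Gauthier. On the circle we describe the resulting phase for all locally repulsive trigonometric polynomials. Almost surely $\mu_t$ has no limit, its limit points are purely atomic, and the particle makes only about $\log t$ macroscopic moves before time $t$.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $d$ without boundary, with normalized volume $\lambda$. Fix a smooth {\em potential} $V:M\times M\to\RR$ and a positive {\em weight} $w$. We study the process
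\begin{equation}\label{sde}
dX_t=dW_t(X_t)-w(t)\nabla U_t(X_t)\,dt,\qquad U_t(x)=\int_0^tV(x,X_s)\,ds,
\end{equation}
where the noise alone would produce a Brownian motion with generator $\frac12\Delta$. In terms of the occupation measure $\mu_t=\frac1t\int_0^t\delta_{X_s}ds$ we have $U_t=tV\mu_t$, where $V\mu(x)=\int V(x,y)\mu(dy)$.

The {\em weak} regime $w(t)=1/t$ goes back to Bena\"{\i}m, Ledoux and Raimond (2002). For symmetric $V$ it was analyzed by Bena\"{\i}m and Raimond (2005), cited below as (BR). There $\mu_t$ approaches the critical set of a free energy, and for generic $V$ it converges to a measure with a smooth density. The limit is unique when $V$ is a Mercer (that is, positive semidefinite) kernel, or is close to one.

The {\em strong} regime $w=1$ is that of the Brownian polymers of Durrett and Rogers (1992). On compact manifolds it is understood for special potentials. Bena\"{\i}m and Gauthier (2017), cited as (BG), proved ergodicity when $V$ is a finite sum of products of eigenfunctions with positive coefficients. Positivity also underlies the stationary polymer of Tarr\`es, T\'oth and Valk\'o (2012) on the line. Gauthier (2016) proved that $X_t$ converges for $V(x,y)=-\la x,y\ra$ on a sphere. Gauthier and Monmarch\'e (2019) obtained recurrence or convergence for potentials of rank one on the circle. Weights of order at most $t^{-1}\log t$ were treated by Raimond (2009) and by Holbach and Raimond (2023).

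These results raise two questions.
\begin{description}
\item[(a)] Does symmetry still force $\mu_t$ to converge when the weight decays more slowly than in (BR)?
\item[(b)] What happens to a repulsive interaction that is not a Mercer kernel?
\end{description}
We consider all the weights $w(t)=(1+t)^{-\gamma}$ with $0\le\gamma<1$. The answer to (a) is negative, generically and on every manifold. Our main result answers (b) for trigonometric polynomials on the circle:
\begin{quote}
{\em One negative Fourier coefficient, however small, almost surely drives the process into an aging phase. The particle rests at single points for periods comparable to its age, and $\mu_t$ oscillates forever.}
\end{quote}

The averaging method of (BR) is not available here, because the particle has no time to equilibrate in its own potential. We use instead an indefinite quadratic form of the occupation measure, which tends to decrease along the path. This form is the exponent of the Gaussian invariant measure of (BG). Its combination with $U_t(X_t)$ in identity (\ref{H}) below appears, for $V=-\la x,y\ra$, in Gauthier (2016). The main difficulty is to show that the form decreases at full speed. For this we must rule out that the particle creeps along with a degenerate critical point of $U_t$, which is done in Lemma \ref{fold}.

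Linear growth of a bias potential was recently shown by Badanin and Rogacheva (2026) for a deterministic, adiabatic model of metadynamics on an interval. In our main result there is no boundary and no adiabatic approximation, and the uniform measure is an exact equilibrium.

The paper falls short of the main open problem for Brownian polymers. We do not settle the conjecture of Durrett and Rogers that $X_t/t\to0$ on the line for odd, compactly supported forces. Moreover, our results on (b) concern potentials of finite rank, and the aging phase is established only in dimension one.

The results are stated in Section \ref{main}, and Section \ref{review} collects the tools. The proofs occupy Sections \ref{escape} to \ref{app}.

\section{Hypotheses and main results}\label{main}
\begin{hypothesis}[Standing assumption]
$V$ is $C^\infty$ and symmetric, and $w(t)=(1+t)^{-\gamma}$ with $0\le\gamma<1$.
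\end{hypothesis}

\paragraph{Notation.} Measures converge in the narrow topology. The symbols $\nabla_1$ and $\Delta_1$ act on the first variable of $V$, and $(\cF_t)$ is the filtration of the noise. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Generic potentials}
Let $\mathcal S$ be the Fr\'echet space of smooth symmetric potentials. Let $\mathcal K\subset\mathcal S$ be the closed cone of those with $\iint V\,d\nu\,d\nu\ge0$ for every signed measure $\nu$ of total mass zero. This cone contains the smooth self-repelling potentials of (BR).

\begin{theorem}\label{thgen}
There is a residual set $\mathcal G\subset\mathcal S$, with $\mathcal G\cap\mathcal K$ residual in $\mathcal K$, such that the following holds for $V\in\mathcal G$ and every $\gamma\in[0,1)$. Almost surely on the event that $\mu_t$ converges, $X_t$ converges to a point $x$ satisfying
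$$\nabla_1V(x,x)=0,\qquad\Delta_1V(x,x)\ge0.$$
\end{theorem}

Call $V$ {\em locally repulsive} if $\Delta_1V(x,x)<0$ for all $x$. This is an open condition, satisfied for instance by the heat kernel.

\begin{corollary}
If $V\in\mathcal G$ is locally repulsive, then almost surely $\mu_t$ does not converge.
\end{corollary}

In the weak regime, by contrast, $\mu_t$ has a deterministic limit for every $V\in\mathcal K$, since the free energy of (BR) is then strictly convex.

\subsection{Spectral potentials}
Theorem \ref{thgen} rests on the absence of suitable equilibria. It says nothing about potentials with $V\lambda$ constant, which include all the invariant ones on a torus or a sphere. We now turn to the class of (BG), with no restriction on the signs.

\begin{hypothesis}[Occasional assumption 1]\label{hspec}
$V(x,y)=\sum_{i=1}^ma_ie_i(x)e_i(y)$, where $a_i\ne0$, the $e_i$ are orthonormal in $L^2(\lambda)$, and $\Delta e_i=-\nu_ie_i$ with $\nu_i>0$.
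\end{hypothesis}

Write $e=(e_1,\dots,e_m)$ and, for $u\in\RR^m$,
$$U^u=\sum_ia_iu_ie_i,\qquad Q(u)=\sum_ia_i\nu_iu_i^2.$$
Then $U_t=U^{u_t}$, where $u_t=\int_0^te(X_s)ds$. For $\gamma=0$ and positive $a_i$, (BG) show (on oriented manifolds) that $(X_t,u_t)$ is positive Harris recurrent, with invariant law proportional to $e^{-Q(u)/2}\lambda(dx)du$. Their sign condition is necessary:

\begin{theorem}\label{thesc}
Assume Hypothesis \ref{hspec}, with at least one $a_i<0$. Then almost surely
$$\frac{Q(u_t)}{t^{1+\gamma}}\to-\infty.$$
In particular $t^{(1-\gamma)/2}\|V\mu_t\|_\infty\to\infty$ and $w(t)\|\nabla U_t\|_\infty\to\infty$.
\end{theorem}

\subsection{The aging phase on the circle}
\begin{hypothesis}[Occasional assumption 2]\label{hcirc}
$M=\RR/2\pi\ZZ$ and $V(x,y)=v(x-y)$, where $v(x)=\sum_{k=1}^Nv_k\cos kx$ satisfies
$$\eta:=\sum_kk^2v_k>0,\qquad\min_kv_k<0.$$
\end{hypothesis}
Thus $V$ is locally repulsive and is not a Mercer kernel. Lift $X$ to $\RR$ and put $f=-v'$, so that $f'(0)=\eta$. Equation (\ref{sde}) becomes the polymer equation
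$$dX_t=dW_t+w(t)\Big(\int_0^tf(X_t-X_s)\,ds\Big)dt.$$
An {\em $r$-move} is a time interval $[a,b]$ with $|X_b-X_a|=r$. Let $n_r(t)$ be the largest number of $r$-moves in $[0,t]$ with disjoint interiors.

\begin{theorem}\label{thmain}
Under Hypothesis \ref{hcirc}, the following hold almost surely, with deterministic positive constants.
\begin{description}
\item[(i)] $\liminf_{t\to\infty}\|V\mu_t\|_\infty\ge c$.
\item[(ii)] Every limit point of $\mu_t$ is purely atomic.
\item[(iii)] Neither $\mu_t$ nor $V\mu_t$ converges.
\item[(iv)] For $0<r\le r_0$ and all large $t$, $\ c\log t\le n_r(t)\le C_r\log t$. In particular $|X_t|=O(\log t)$.
\end{description}
\end{theorem}

For $\gamma=0$ and $\eta>0$, Gauthier (2016) conjectured that $X_t$ does not converge. When no $v_k$ is negative this follows from (BG), and $\mu_t\to\lambda$. Theorem \ref{thmain} describes all the remaining cases.

\begin{example}{\rm
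Let $v(x)=\cos x-\eps\cos2x$ with $0\le\eps<1/4$. The force
$$f(x)=(1-4\eps\cos x)\sin x$$
is repulsive at every distance. In the weak regime $\mu_t\to\lambda$ almost surely for all these $\eps$, by the Fourier criterion of (BR). In the strong regime the same is true for $\eps=0$. Yet Theorem \ref{thmain} applies for every $\eps>0$ and every $\gamma<1$.}
\end{example}

\section{Review of tools}\label{review}
\subsubsection*{Limit sets}
A continuous path $Y$ in $M$ is an {\em asymptotic pseudotrajectory} of a flow $\Theta$ if, for each $T$, $\sup_{h\le T}{\rm dist}(Y_{\tau+h},\Theta_h(Y_\tau))\to0$ as $\tau\to\infty$. The next statement combines the limit set theorem of Bena\"{\i}m and Hirsch (1996) with Proposition 6.4 of Bena\"{\i}m (1999) and Sard's theorem.

\begin{theorem}\label{apt}
Let $g\in C^\infty(M)$. The limit set of an asymptotic pseudotrajectory of the flow of $-\nabla g$ is a compact connected set of critical points, on which $g$ is constant.
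\end{theorem}

\subsubsection*{Critical sets}
\begin{lemma}\label{null}
Under Hypothesis \ref{hspec}, $\lambda\{\nabla U^u=0\}=0$ for every $u\neq0$.
\end{lemma}
\prf A smooth function vanishes to infinite order at each density point of its zero set. Hence, at a density point of $\{\nabla U^u=0\}$, all the functions $\Delta^kU^u$ with $k\ge1$ vanish to infinite order. The components of $U^u$ in the eigenspaces of $\Delta$ are linear combinations of these functions. An eigenfunction that vanishes to infinite order at a point is zero (Aronszajn, 1957), so $u=0$. \qed

\subsubsection*{Stochastic calculus}
It\^o's formula gives
\begin{equation}\label{ito}
dU_t(X_t)=\Big(V(X_t,X_t)-w(t)|\nabla U_t(X_t)|^2+\tfrac12\Delta U_t(X_t)\Big)dt+dZ_t,
\end{equation}
where $Z$ is a martingale with $d\la Z\ra_t=|\nabla U_t(X_t)|^2dt$. Under Hypothesis \ref{hspec},
\begin{equation}\label{dQ}
\frac d{dt}Q(u_t)=-2\Delta U_t(X_t).
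\end{equation}
The Laplacian therefore disappears from the equation for $H_t=-U_t(X_t)-\frac14Q(u_t)$:
\begin{equation}\label{H}
dH_t=\Big(w(t)|\nabla U_t(X_t)|^2-V(X_t,X_t)\Big)dt-dZ_t.
\end{equation}

\begin{lemma}\label{noise}
Let $Y$ be a continuous martingale with $\la Y\ra_t\le C(1+t)^3$. Almost surely, for all large $t$,
\begin{equation}\label{mod}
|Y_b-Y_a|\le(\log t)\sqrt{\la Y\ra_b-\la Y\ra_a}+t^{-2}\qquad(0\le a\le b\le2t).
\end{equation}
\end{lemma}
\prf By the Dubins--Schwarz theorem it is enough to treat a Brownian motion on $[0,k^4]$, where $k=\lceil t\rceil$. Take a grid of mesh $k^{-6}$. Gaussian tail bounds and the Borel--Cantelli lemma give two facts for all large $k$. The increment between any two grid points at distance $h$ is at most $\frac12(\log k)\sqrt h$. The oscillation in each cell is at most $\frac12k^{-2}$. Together they imply (\ref{mod}). \qed

\section{Escape from the uniform measure}\label{escape}
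In this section we prove Theorem \ref{thesc}. We observe the process at integer times $j$, and we write $w_j=w(j)$,
$$D_j=\int_j^{j+1}w(s)^2|\nabla U_s(X_s)|^2ds,\qquad\psi_j=-\log\E[e^{-D_j}\mid\cF_j].$$
Note that $w_j/2\le w(s)\le w_j\le1$ on $[j,j+1]$.

\subsection{A lower bound on the dissipation}
\begin{lemma}\label{diss}
\begin{description}
\item[(i)] There are $c,R_0>0$ such that $\psi_j\ge c\min(w_j^2|u_j|^2,1)$ whenever $|u_j|\ge R_0$.
\item[(ii)] For every $A$ there is $R_A$ such that $\psi_j\ge A$ whenever $w_j|u_j|\ge R_A$.
\end{description}
\end{lemma}
\prf Condition on $\cF_j$, and let $\P^0$ be the law under which $X$ continues as a Brownian motion. By Girsanov's theorem, $d\P/d\P^0=\exp(Y-D_j/2)$ on $[j,j+1]$, where $Y$ is the terminal value of a $\P^0$-martingale with bracket $D_j$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
e^{-\psi_j}=\E^0[e^{Y-D_j}e^{-D_j/2}]\le(\E^0e^{-D_j})^{1/2}.
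\end{equation}

For a unit vector $\zeta$ put $\xi_\zeta=(\int_j^{j+1}|\nabla U^\zeta(X_s)|^2ds)^{1/2}$. Under $\P^0$ the variable $X_{j+1/2}$ has a density, so $\xi_\zeta>0$ almost surely by Lemma \ref{null}. The probability $\P^0[\xi_\zeta\le\eps]$ is upper semicontinuous in $\zeta$ and the starting point. By Dini's theorem it tends to $0$ uniformly as $\eps\to0$.

Since $|u_s-u_j|\le C$, the choice $\zeta=u_j/|u_j|$ gives
$$\sqrt{D_j}\ge\tfrac12w_j(|u_j|\xi_\zeta-C).$$
With (\ref{cs}) this proves (ii). For (i), choose $\eps$ such that $\P^0[\xi_\zeta>\eps]\ge1/2$ always, and let $R_0=2C/\eps$. Then
$$\E^0e^{-D_j}\le\tfrac12+\tfrac12\exp(-\eps^2w_j^2|u_j|^2/16),$$
and (i) follows. \qed

Define
$$g_j=\frac{\psi_j}{4w_j}-\|V\|_\infty,\qquad S_j=H_j-\sum_{i<j}g_i.$$

\begin{lemma}\label{max}
For $k\le l$ and $x>0$,
$$\P\Big[\min_{k\le j\le l}(S_j-S_k)\le-x\ \Big|\ \cF_k\Big]\le e^{-w_lx/4}.$$
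Consequently $\liminf_jS_j/j\ge0$ almost surely.
\end{lemma}
\prf Let $\alpha=w_j/4$, $Y=Z_{j+1}-Z_j$ and $I=\la Z\ra_{j+1}-\la Z\ra_j$. By (\ref{H}),
$$-\alpha(H_{j+1}-H_j)\le\alpha\|V\|_\infty+(\alpha Y-\alpha^2I)-\alpha^2I.$$
Moreover $2\alpha^2I\ge D_j/8$. The Cauchy--Schwarz and Jensen inequalities give
$$\E[e^{-\alpha(H_{j+1}-H_j)}\mid\cF_j]\le e^{\alpha\|V\|_\infty}\,\E[e^{-D_j/8}\mid\cF_j]^{1/2}\le e^{-\alpha g_j}.$$
By Jensen's inequality, the bound $\E[e^{-\alpha(S_{j+1}-S_j)}\mid\cF_j]\le1$ persists for all smaller positive $\alpha$. So $(e^{-w_lS_j/4})_{j\le l}$ is a supermartingale, and the first claim is the maximal inequality. For the second, take $k=0$ and $x=\eps l$, and apply the Borel--Cantelli lemma. This uses $\gamma<1$. \qed

\subsection{Leaving the range of the fluctuations}
By Lemma \ref{diss}, part (i) if $\gamma>0$ and part (ii) if $\gamma=0$, there is $R$ such that for all large $j$,
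\begin{equation}\label{R}
w_j|u_j|^2\ge R\quad\Longrightarrow\quad g_j\ge1.
\end{equation}
Since $H_j\le C(1+|u_j|^2)$, there is $R_1$ such that $w_jH_j\ge R_1$ implies $w_j|u_j|^2\ge R$. Let $\Omega'$ be the event that $w_j|u_j|^2\ge R$ for all large $j$.

\begin{lemma}\label{stay}
For large $k$, $\P[\Omega'\mid\cF_k]\ge1/2$ on $\{w_kH_k\ge R_1+16\}$.
\end{lemma}
\prf Consider the event
$$S_j-S_k>-\frac{16}{w_k}-\frac{j-k}2\quad\mbox{for all }j\ge k.$$
By Lemma \ref{max}, it fails with conditional probability at most
$$e^{-2}+\sum_{j>2k}e^{-jw_j/16},$$
which is less than $1/2$ for large $k$. On this event we show by induction that $w_jH_j\ge R_1$ for all $j\ge k$. If this holds before $j$, then $g_k,\dots,g_{j-1}\ge1$, and so
$$H_j\ge\frac{R_1}{w_k}+\frac{j-k}2\ge\frac{R_1}{w_j}.$$
The last inequality holds for large $k$ because $(1/w)'\to0$. \qed

\begin{lemma}\label{steer}
There is $p>0$ such that, for large $k$, $\P[\Omega'\mid\cF_k]\ge p$ on $\{w_k|u_k|^2<R\}$.
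\end{lemma}
\prf Since some $a_i$ is negative, there are a unit vector $\zeta$ and $\eps\in(0,1/2)$ such that $Q\le-c$ on the ball of radius $2\eps$ about $\zeta$. Let $T=\lceil A/w_k\rceil$ and $l=k+T$, where $A$ is a large constant. Define
$$\mathcal E=\Big\{\sup_{k\le s\le l}|u_s-u_k|<2\sqrt T,\quad|u_l-u_k-\sqrt T\zeta|<\eps\sqrt T\Big\}.$$

Let $\P^0$ be the law under which $X$ is a Brownian motion after time $k$. Under $\P^0$, the process $\int_k^{k+t}e_i(X_s)ds$ differs by a bounded amount from $2/\nu_i$ times the martingale part of $e_i(X)$. The brackets of these martingale parts, divided by $t$, converge in probability to $\int\la\nabla e_i,\nabla e_j\ra d\lambda=\nu_i\delta_{ij}$, uniformly in the starting point. By the martingale invariance principle, $\P^0[\mathcal E]\ge p_0>0$ once $A$ is large.

Take also $A\ge R/\eps^2$, so that $|u_k|\le\eps\sqrt T$. On $\mathcal E$ we then have $|u_s|\le3\sqrt T$, and hence
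$$D:=\int_k^lw^2|\nabla U_s(X_s)|^2ds\le Cw_k^2T^2\le C_A.$$
Write $d\P^0/d\P=e^{Y-D/2}$, where $Y$ is a $\P$-martingale increment with bracket $D$. The Cauchy--Schwarz inequality yields $p_0^2\le e^{C_A}\,\P[\mathcal E\mid\cF_k]$.

Finally, on $\mathcal E$ we have $H_l\ge cT/4-C\sqrt T$. For large $k$ we have $w_l\ge w_k/2$, so $w_lH_l\ge R_1+16$ if $A$ was chosen large enough. Apply Lemma \ref{stay} at time $l$. \qed

\subsection{Proof of Theorem \ref{thesc}}
Outside $\Omega'$, Lemma \ref{steer} gives $\P[\Omega'\mid\cF_k]\ge p$ for infinitely many $k$. By L\'evy's zero-one law, $\P[\Omega']=1$. Now Lemma \ref{max} shows that, almost surely,
\begin{equation}\label{boot}
C(1+|u_j|^2)\ge H_j\ge\sum_{i<j}g_i-o(j).
\end{equation}
With (\ref{R}) this gives $|u_j|^2\ge cj$ for large $j$.

Suppose $\gamma>0$ and that eventually $|u_j|^2\ge cj^\alpha$, where $\alpha\ge1$. Lemma \ref{diss}(i) gives $g_j\ge c\min(j^{\alpha-\gamma},j^\gamma)$ for large $j$. So (\ref{boot}) improves $\alpha$ to $\min(\alpha+1-\gamma,1+\gamma)$. After finitely many steps we reach $\alpha=1+\gamma$. For $\gamma=0$ we had this exponent from the start.

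In both cases $w_j|u_j|\to\infty$. Lemma \ref{diss}(ii) then gives $w_jg_j\to\infty$, and (\ref{boot}) gives $H_j/j^{1+\gamma}\to\infty$. Since $Q(u_t)=-4H_{\lfloor t\rfloor}+O(t)$, the theorem follows. \qed

\section{Aging on the circle}\label{circle}
Hypothesis \ref{hcirc} is assumed throughout this section. Hypothesis \ref{hspec} then holds with the functions $\sqrt2\cos kx$ and $\sqrt2\sin kx$, for those $k$ with $v_k\neq0$. In particular $|e(x)|=\sqrt m$.

The argument has three parts.
\begin{itemize}
\item We rescale time and the potential by $|u_t|$, and extract a limiting path.
\item We show that, outside countably many times, this path rests at a nondegenerate minimum of the potential.
\item Each rest lowers $Q$ by an amount of order $|u_t|^2$, which forces linear growth.
\end{itemize}

\subsection{The rescaled process}
Put $\sigma=1/(2\sqrt m)$. The {\em block} of $t$ is the interval $[t,t+\sigma|u_t|]\subset[t,2t]$. On it, $|u|$ stays between $|u_t|/2$ and $3|u_t|/2$.

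Call $t$ {\em good} for a sample path if $|u_t|\ge t^{(1+\gamma)/2}$ and (\ref{mod}) holds for the three martingales
$$W,\qquad\int U_s'(X_s)dW_s,\qquad\int U_s''(X_s)dW_s.$$
By Theorem \ref{thesc} and Lemma \ref{noise}, almost surely all large times are good.

The rest of the argument is deterministic. We fix a sequence of good times $t_n\to\infty$ and allow the sample path to depend on $n$. This is what makes the constants in Theorem \ref{thmain} nonrandom. We may assume $X_{t_n}\in[0,2\pi)$. Omitting the index $n$, put
$$K=|u_{t_n}|,\qquad F=w(t_n)K,\qquad L=\log t_n.$$
Then $\frac12t_n^{(1-\gamma)/2}\le F\le K\le Ct_n$, so $L=O(\log F)$.

On the block of $t_n$, let $\varphi_t=-U_t'/K$ and $F_t=w(t)K\in[F/2,F]$. Each spatial derivative of $\varphi_t$ is bounded uniformly in $n$, and
\begin{equation}\label{resc}
dX_t=F_t\varphi_t(X_t)dt+dW_t,\qquad\partial_t\varphi_t(x)=\frac1Kf(x-X_t).
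\end{equation}
For $s\in[0,\sigma]$ set $x^n(s)=X_{t_n+Ks}$ and $u^n(s)=u_{t_n+Ks}/K$.

The paths $u^n$ are uniformly Lipschitz. Along a subsequence they converge uniformly to a path $u(s)$ with $|u(s)|\ge1/2$. Then $\varphi_{t_n+Ks}$ converges, with all its spatial derivatives, to
$$\beta_s=-(U^{u(s)})'.$$
Each $\beta_s$ is a nonzero trigonometric polynomial of mean zero. It takes both signs, and it has finitely many zeros in a period, each of finite order.

\begin{proposition}\label{limit}
Along a further subsequence, the following hold.
\begin{description}
\item[(i)] For each $r>0$, the number of $r$-moves with disjoint interiors in the block of $t_n$ is bounded in $n$.
\item[(ii)] Outside a countable set $\cJ\subset[0,\sigma]$, the paths $x^n$ converge to a function $x$ that is locally constant on $[0,\sigma]\setminus\cJ$ and satisfies
$$\beta_s(x(s))=0,\qquad\beta_s'(x(s))<0.$$
Moreover $\beta_s=\beta_0+\int_0^sf(\cdot-x(s'))ds'$.
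\end{description}
\end{proposition}

\subsection{Two estimates}
Write $p_t=\varphi_t(X_t)$ and $q_t=\varphi_t'(X_t)$. All time intervals below lie in the block of $t_n$, and $n$ is large.

\begin{lemma}\label{energy}
For every interval $I$,
$$\int_I(-q_t)\,dt\ge\frac F2\int_Ip_t^2\,dt-C.$$
\end{lemma}
\prf Integrate (\ref{ito}) over $I$ and divide by $K$. Since $|U_t|$ and $|I|$ are $O(K)$,
$$\int_I(-q)\,dt=2\int_IF_tp^2dt+2\int_Ip\,dW+O(1).$$
By (\ref{mod}), $2|\int_Ip\,dW|\le\frac F2\int_Ip^2dt+2L^2/F+1$. As $L^2/F\to0$, the lemma follows. \qed

\begin{lemma}\label{gate}
Let $dY_t=b_tdt\pm dW_t$ on a time interval. Suppose that $b_t\ge b$ whenever $Y_t\in[a,a+\ell]$, where $1/K\le\ell\le1$ and $b\ell\ge L^2$. Then, during this interval, $Y$ cannot go from $a+\ell$ to $a$. Nor can it remain in $[a,a+\ell]$ for one unit of time.
\end{lemma}
\prf During a stay of length $h$ in $[a,a+\ell]$, the increment of $Y$ is at least $bh-L\sqrt h-t_n^{-2}$. This is always at least $-L^2/(4b)-t_n^{-2}>-\ell$. For $h=1$ it exceeds $\ell$. \qed

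\subsection{Existence of a limiting path}
Fix $r>0$ and $s_0\in[0,\sigma]$. Choose a $2\pi$-periodic, locally finite family of short closed intervals, called {\em gates}, on which $\beta_{s_0}$ does not vanish. We require that both signs occur, and that every interval of length $r$ contains a gate.

For $s$ in a neighborhood of $s_0$ and large $n$, Lemma \ref{gate} shows that $x^n$ can cross a gate only in the direction given by the sign of $\beta_{s_0}$. Since both signs occur periodically, the path can meet only a bounded number of gates. It crosses each of them at most once. But every $r$-move crosses a gate. Covering $[0,\sigma]$ by finitely many such neighborhoods proves Proposition \ref{limit}(i).

For each $r=1/k$, consider the successive times at which $x^n$ has moved by $r$. Their number is bounded. By diagonal extraction we may assume that these times and the corresponding positions converge, for all $k$. Let $\cJ_0$ be the countable set of limiting times, together with $0$ and $\sigma$. Then $x^n(s)$ has a limit $x(s)$ for every $s\notin\cJ_0$. More precisely, for such $s$ and each $r>0$ there is $\delta>0$ such that
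\begin{equation}\label{cont}
|x^n(s')-x(s)|\le r\quad\mbox{for }|s'-s|\le\delta\mbox{ and all large }n.
\end{equation}

The integral equation for $\beta_s$ follows from (\ref{resc}). For $s\notin\cJ_0$, property (\ref{cont}) and Lemma \ref{gate} give $\beta_s(x(s))=0$. Likewise (\ref{cont}) and Lemma \ref{energy} give $\beta_s'(x(s))\le0$. It remains to deal with multiple zeros.

\subsection{The particle cannot follow a double zero}
\begin{lemma}\label{fold}
If $s\notin\cJ_0$, then $x(s)$ is not a zero of order exactly two of $\beta_s$.
\end{lemma}
\prf Suppose that it is, and write $z=x(s)$. Replacing $X$ by $-X$ if necessary, we may assume $\beta_s''(z)>0$. Choose first a small interval $B$ centered at $z$, and then a small $\delta>0$. Put
$$I_0=[t_n+Ks,\ t_n+K(s+\delta)].$$
By (\ref{cont}), we can arrange that for large $n$ and all $t\in I_0$:
\begin{itemize}
\item $X_t\in B$, and $f'\ge\eta/2$ on $B-B$;
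\item $c\le\varphi_t''\le C$ on $B$, and $\varphi_t$ attains its minimum over $B$ at an interior point $x_t^*$.
\end{itemize}
The constants below do not change if $\delta$ is decreased. Define
$$h_t=\varphi_t(x_t^*),\qquad\kappa_t=\varphi_t''(x_t^*),\qquad y_t=x_t^*-X_t,\qquad\Phi_t=\kappa_th_t.$$
The quantity $\Phi$ acts as a discriminant: it is negative when $\varphi_t$ has two zeros near $z$, and positive when it has none. We show that the noise makes it increase.

At the start of $I_0$ we have $h_t=o(1)$. By (\ref{resc}) and the implicit function theorem,
\begin{equation}\label{dh}
K\dot h=f(y),\qquad|\dot x^*|+|\dot\kappa|\le C/K.
\end{equation}
Taylor's formula gives
\begin{equation}\label{tay}
cy^2\le p-h\le Cy^2,\qquad q=-\kappa y+O(y^2).
\end{equation}
Also $-q/y$ lies between $c$ and $C$ when $y\neq0$. Set $\theta=F^{-3/5}$, and note that $K\theta\to\infty$.

\medskip\noindent{\em Step 1: $\Phi\ge-\theta$ at some time in the first third of $I_0$.}

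Suppose not. Then $h\le-c\theta$ throughout that third. Let $\eps=c_1\sqrt\theta$, with $c_1$ so small that $p\le h/2$ whenever $|y|\le2\eps$. We have
$$dy=(\dot x^*-F_tp)\,dt-dW,$$
and this drift is at least $cF\theta$ when $|y|\le2\eps$. Since $F\theta\eps=c_1F^{1/10}\gg L^2$, Lemma \ref{gate} applies to $y$ on $[-2\eps,-\eps]$, on $[-2\eps,\eps]$ and on $[0,\eps]$.

While $y\le-\eps$ we have $q\ge c\eps$. By Lemma \ref{energy}, this can last at most $C/\eps=o(K)$. Once $y\ge-\eps$, Lemma \ref{gate} shows that $y$ reaches $[\eps,\infty)$ within one unit of time, and then stays positive. Discard this initial period. It has length $o(K)$, so $h$ is still $o(1)$ at its end.

From then on, (\ref{dh}) gives $K\dot h\ge\eta y/2\ge0$. We also have the pointwise bound
$$y+Fp^2\ge c\sqrt{|h|}.$$
Indeed, by (\ref{tay}), either $y\ge c\sqrt{|h|}$ or $|p|\ge|h|/2$, and in the second case we use $F|h|^{3/2}\ge1$. Lemma \ref{energy} gives $F\int p^2\le C\int y+C$. Hence, on any remaining interval $[a,b]$,
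$$\int_a^b\sqrt{|h_t|}\,dt\le CK(h_b-h_a)+C.$$
For $\rho\ge c\theta$, the monotone function $|h|$ therefore spends a time at most $CK\sqrt\rho$ in $[\rho,2\rho]$. Sum over the dyadic values of $\rho$ up to the initial value of $|h|$, which is $o(1)$. The total time is $o(K)$, whereas the first third of $I_0$ has length $\delta K/3$. This proves Step 1.

\medskip\noindent{\em Step 2: $|\Phi|\le2\theta$ on the middle third of $I_0$.}

Since $f(y)=\eta y+O(y^2)$, equations (\ref{dh}) and (\ref{tay}) give
$$K\dot\Phi=\kappa f(y)+O(|h|)=-\eta q+O(|p|+|h|).$$
Let $[a,b]\subset I_0$ be an interval on which $|\Phi|\le2\theta$. Use Lemma \ref{energy}, the inequality $C|p|\le\frac\eta4Fp^2+C'/F$, and $1/F\le\theta$. We obtain
\begin{equation}\label{disc}
K(\Phi_b-\Phi_a)\ge\frac\eta4F\int_a^bp^2dt-C_0\theta(b-a)-C.
\end{equation}
Take $\delta\le1/(2C_0)$. Then (\ref{disc}) gives $\Phi_b-\Phi_a>-\theta$. So $\Phi$ can cross neither $[-2\theta,-\theta]$ nor $[\theta,2\theta]$ downwards.

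By Step 1, it follows that $\Phi\ge-2\theta$ after the first third. Suppose $\Phi\ge2\theta$ at some time in the middle third. Then $\Phi\ge\theta$ during the whole last third, so the drift of $X$ is at least $cF\theta$ on $B$. By Lemma \ref{gate}, $X$ would leave $B$, which it does not. This proves Step 2.

\medskip\noindent{\em Step 3: conclusion.}

Let $I$ be the middle third, $T=\delta K/3$ its length, and $P^2=T^{-1}\int_Ip^2dt$. Since $f(0)=0$, It\^o's formula reads
$$dp_t=\big(F_tp_tq_t+\tfrac12\varphi_t''(X_t)\big)dt+q_t\,dW_t.$$
Integrating over $I$, and using $\varphi''\ge c$ and (\ref{mod}), we get
$$cT\le F\int_I|pq|\,dt+CL\sqrt T+C.$$
The last two terms are $o(T)$. By (\ref{tay}) and Step 2, $q^2\le C(|p|+\theta)$ on $I$. Jensen's inequality then gives
$$c/F\le P^{3/2}+P\sqrt\theta,$$
and so $P\ge cF^{-7/10}$. Inserting this in (\ref{disc}) yields
$$4KF^{-3/5}\ge\big(cF^{-2/5}-C_0F^{-3/5}\big)\frac{\delta K}3-C.$$
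This is false for large $n$, since $K\ge F\to\infty$. \qed

\subsection{End of the proof of Proposition \ref{limit}}
For $k\ge3$, let $\cJ_k$ be the set of $s\notin\cJ_0$ at which $x(s)$ is a zero of order exactly $k$. We claim that every point of $\cJ_k$ is isolated in $\cJ_k$.

Suppose that $s_j\to s$ within $\cJ_k$, with $s_j\ne s$. By (\ref{cont}), $x(s_j)\to x(s)$. The function $\beta_s^{(k-1)}$ has a simple zero at $x(s)$ and is Lipschitz in $s$, so $x(s_j)-x(s)=O(|s_j-s|)$. The integral equation for $\beta$ now gives
\begin{align*}
0=\beta_{s_j}'(x(s_j))&=\beta_s'(x(s_j))+(\eta+o(1))(s_j-s)\\
&=O(|s_j-s|^2)+(\eta+o(1))(s_j-s).
\end{align*}
This is impossible. Hence $\cJ=\cJ_0\cup\bigcup_{k\ge3}\cJ_k$ is countable.

For $s\notin\cJ$, Lemma \ref{fold} shows that the zero $x(s)$ is simple. Thus $\beta_s'(x(s))<0$. For $s'$ near $s$, the function $\beta_{s'}$ has a unique zero $z(s')$ near $x(s)$, and $z$ is Lipschitz. By (\ref{cont}), $x(s')=z(s')$ whenever $s'\notin\cJ_0$. Differentiating $\beta_{s'}(z(s'))=0$ gives, almost everywhere,
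$$\beta_{s'}'(z)\,\dot z=-f(z-x(s'))=-f(0)=0.$$
So $z$ is constant near $s$. \qed

\begin{remark}\label{rest}{\rm
While the limiting path rests at $z$, the slope $\beta_s'(z)$ is negative and increases at rate $\eta$. Thus the particle fills the well it occupies, and a rest starting at time $s$ lasts at most $|\beta_s'(z)|/\eta$.}
\end{remark}

\subsection{Proof of Theorem \ref{thmain}}
By (\ref{dQ}), every limit obtained in Proposition \ref{limit} satisfies
$$Q(u(\sigma))-Q(u(0))=2\int_0^\sigma\beta_s'(x(s))\,ds<0.$$
The sequence of sample paths and good times was arbitrary. Arguing by contradiction, we find a deterministic $c>0$ such that, for every sufficiently large good $t$,
\begin{equation}\label{drop}
Q(u_{t+\sigma|u_t|})\le Q(u_t)-c|u_t|^2.
\end{equation}
In the same way, the block of a sufficiently large good $t$ contains at most $C_r$ $r$-moves with disjoint interiors.

\medskip\noindent{\bf (i)} By Theorem \ref{thesc}, we can choose a large random $\tau_0$ such that every $t\ge\tau_0$ is good and has $Q(u_t)<0$. Define
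$$K_j=|u_{\tau_j}|,\qquad\tau_{j+1}=\tau_j+\sigma K_j,\qquad\rho_j=\sqrt{-Q(u_{\tau_j})}.$$
Then $\tau_j\to\infty$ and $\rho_j\le CK_j$. By (\ref{drop}), $\rho_{j+1}^2\ge\rho_j^2+cK_j^2$. These two inequalities give
$$\rho_{j+1}\ge\rho_j+c'K_j=\rho_j+\frac{c'}\sigma(\tau_{j+1}-\tau_j).$$
Hence $K_j\ge c\tau_j$ for large $j$. On $[\tau_j,\tau_{j+1}]$ we have $|u_t|\ge K_j/2$ and $t\le2\tau_j$. So $|u_t|\ge ct$ for large $t$, which is (i). It also follows that $\tau_{j+1}\ge(1+c)\tau_j$ for large $j$.

\medskip\noindent{\bf (ii)} Let $\mu_{T_n}\to\mu$ with $T_n\to\infty$, and fix $\eps>0$. Since the $\tau_j$ grow geometrically, $[\eps T_n,T_n]$ is covered by a bounded number of blocks, each of length $O(T_n)$. Along a subsequence, Proposition \ref{limit} applies to all of them.

Outside a countable set of times, each limiting path takes only countably many values. Its occupation measure is therefore purely atomic. So $\mu$ is dominated by the sum of a finite atomic measure and a measure of mass $\eps$. Let $\eps\to0$.

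\medskip\noindent{\bf (iii)} If $V\mu_t$ converges, then $u_t/t$ has a limit $\bar u$, and $\bar u\ne0$ by (i). In Proposition \ref{limit} this gives $\beta_s=(1+|\bar u|s)\beta_0$. A negative slope $\beta_s'(z)$ would then decrease with $s$, contrary to Remark \ref{rest}. So $V\mu_t$ does not converge, and neither does $\mu_t$.

\medskip\noindent{\bf (iv)} The interval $[\tau_0,t]$ is covered by $O(\log t)$ blocks, which gives the upper bound.

For the lower bound, choose $r_0$ such that $f'\ge\eta/2$ on $[-r_0,r_0]$. Suppose that $[t,At]$ contains no $r$-move, where $r\le r_0$. Then
$$Q(u_{At})=\int_0^{At}\!\!\int_0^{At}f'(X_a-X_b)\,da\,db\ge\Big(\frac\eta2(A-1)^2-2A\|f'\|_\infty\Big)t^2.$$
For a large constant $A$ the right side is positive, which is impossible for $t\ge\tau_0$. Thus every interval $[t,At]$ with $t\ge\tau_0$ contains an $r$-move. \qed

\section{Non convergence for generic potentials}\label{generic}
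A {\em plateau} of $g\in C^\infty(M)$ is a compact connected set with more than one point, on which $g$ is constant and $\nabla g=0$. Let $\mathcal G$ be the set of $V\in\mathcal S$ such that $V\mu$ has no plateau, for any probability measure $\mu$. Its genericity is proved in the appendix. Here we prove the remaining assertion of Theorem \ref{thgen}.

Let $V\in\mathcal G$, and work on the event that $\mu_t$ converges to some $\mu$. Embed $M$ in a Euclidean space. In its coordinates,
$$dX_t=-tw(t)\nabla V\mu_t(X_t)\,dt+dY_t+O(1)\,dt,$$
where the components of $Y$ are martingales whose brackets have bounded derivatives.

Introduce the clock $\tau(t)=\int_0^tsw(s)ds$. An interval of fixed $\tau$-length starting at time $t$ has duration $O(t^{\gamma-1})$. By Lemma \ref{noise}, the last two terms contribute $O(t^{(\gamma-1)/2}\log t)=o(1)$ over such an interval. Moreover $\nabla V\mu_t\to\nabla V\mu$ uniformly. By Gronwall's lemma, $X$ in the new clock is an asymptotic pseudotrajectory of the flow of $-\nabla V\mu$.

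Since $V\mu$ has no plateau, Theorem \ref{apt} shows that $X_t$ converges to a critical point $x$ of $V\mu$. Thus $\mu=\delta_x$ and $\nabla_1V(x,x)=0$.

Finally, (\ref{ito}) and Lemma \ref{noise} give, for large $t$,
$$\frac12\int_0^t\Delta U_s(X_s)\,ds\ge-Ct+w(t)\la Z\ra_t-(\log t)\sqrt{\la Z\ra_t}\ge-Ct-\frac{\log^2t}{4w(t)}.$$
The left side equals $\frac14t^2(\Delta_1V(x,x)+o(1))$. Hence $\Delta_1V(x,x)\ge0$. \qed

\section{Appendix}\label{app}
Let $\mathcal B_k$ be the set of $V\in\mathcal S$ for which some $V\mu$ has a plateau of diameter at least $1/k$. The complement of $\mathcal G$ is $\bigcup_k\mathcal B_k$. It is enough to show that each $\mathcal B_k$ is closed, that $\mathcal G$ is dense in $\mathcal S$, and that $\mathcal G\cap\mathcal K$ is dense in $\mathcal K$.

\paragraph{Closedness.} Let $V_j\in\mathcal B_k$ converge to $V$, with associated measures $\mu^j$ and plateaus $\Gamma_j$. Along a subsequence, $\mu^j\to\mu$ and $\Gamma_j\to\Gamma$ in the Hausdorff metric. The set $\Gamma$ is connected and has diameter at least $1/k$. Since $V_j\mu^j\to V\mu$ in $C^1$, it is a plateau of $V\mu$.

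\paragraph{Density.} Projecting in both variables onto finitely many eigenspaces of $\Delta$ approximates any $V\in\mathcal S$ by a symmetric potential $V_0$ of finite rank. If $V\in\mathcal K$, then $V_0\in\mathcal K$. Let $E$ be a finite-dimensional space containing all the functions $V_0\mu$, and set $l=\dim E+2$.

Let $\mathcal P$ be the space of restrictions to $M$ of polynomials of degree at most $2l-1$ in the ambient Euclidean space. Its elements realize arbitrary values and differentials at any $l$ distinct points. To see this, multiply $\prod_{j\ne i}|x-x_j|^2$ by affine functions.

For $h\in\mathcal P$, $g\in E$ and distinct points $x_1,\dots,x_l$, consider the equations
$$\nabla(g+h)(x_i)=0\quad(1\le i\le l),\qquad(g+h)(x_i)=(g+h)(x_1)\quad(2\le i\le l).$$
These are $ld+l-1$ equations, and their differential with respect to $h$ is onto. Their solutions form a manifold of dimension
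$$\dim\mathcal P+\dim E+ld-(ld+l-1)=\dim\mathcal P-1.$$
Its projection on $\mathcal P$ has Lebesgue measure zero. A plateau is an infinite set, so there are arbitrarily small $h$ such that no function $g+h$ with $g\in E$ has a plateau.

For such an $h$, put $V_1(x,y)=V_0(x,y)+h(x)+h(y)$. Then $V_1\mu$ and $V_0\mu+h$ differ by a constant, so $V_1\in\mathcal G$. The added terms do not change $\iint V_0\,d\nu\,d\nu$ when $\nu$ has total mass zero. Hence $V_1\in\mathcal K$ whenever $V_0\in\mathcal K$. \qed

\end{document}
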